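\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\BB}{\mathbb B}
\newcommand{\Lf}{\mathcal L_f}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\dist}{dist}

\title[Composition operators between Orlicz-Sobolev spaces]{A characterization of composition operators between Orlicz-Sobolev spaces on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the functions that act by composition from one first-order Orlicz-Sobolev space into another on an arbitrary open set. No $\Delta_2$-condition is imposed. Every such operator is shown to be modularly continuous, and those that are continuous in norm are identified. On regular domains, of finite or infinite measure, the criteria reduce to explicit inequalities. Homogeneous anisotropic spaces are also covered. For these, the known growth condition is proved to be necessary in a wide range of cases, but it can be weakened on bounded sets, even for orthotropic Sobolev spaces.
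\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a non-empty open set in $\rn$, with $n\ge2$. Any function $f:\R\to\R$ induces the composition, or Nemytskii, operator
$$T_f(u)=f\circ u$$
on real-valued functions in $\Omega$. Given two function spaces $X$ and $Y$, one wants to know when $T_f$ \emph{acts} from $X$ into $Y$, meaning that $T_f(X)\subset Y$, and when it is continuous.

For $X=W^{1,p}(\Omega)$ and $Y=W^{1,q}(\Omega)$, with $1\le q\le p<\infty$ and $\Omega$ a bounded domain with the cone property, these questions go back to Marcus and Mizel. They gave necessary and sufficient conditions for $T_f$ to act \cite{MM2}, and discovered that continuity is then automatic \cite{MM3}. Orlicz-Sobolev spaces were considered by Hardy \cite{Ha}, and by Hardy and Thompson, whose work is discussed in \cite{BC}.

The most general results we know of are due to Borowski and Cianchi \cite{BC}. They prove that
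\begin{equation}\label{W}
T_f:W^{1,A}(\Omega)\to W^{1,B}(\Omega)
\end{equation}
is modularly continuous if $\Omega$ is a regular domain of finite measure and
\begin{equation}\label{BCcond}
|f'(s)|\le\kappa E(\kappa|s|)\quad\text{for a.e. $s$},\qquad B\big(tE(H_n(t))\big)\le A(t)\quad\text{for large $t$}.
\end{equation}
Here $\kappa>0$, $E$ is continuous and non-decreasing, and $H_n$ is the function entering the Sobolev conjugate of $A$. They give related sufficient conditions for extension domains of infinite measure, and for the operator
\begin{equation}\label{V}
T_f:V_0^{1,\Phi}(\Omega)\to V_0^{1,\Psi}(\Omega)
\end{equation}
between homogeneous anisotropic spaces. They also show by an example that norm continuity may fail. The necessity of their conditions is not proved in \cite{BC}. For $B\neq A$, their argument needs an explicit Sobolev inequality, and hence, in the case of \eqref{W}, a regular domain.

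We give necessary and sufficient conditions on every open set. Let $E_f(s)$ be the Lipschitz constant of $f$ in $[-s,s]$, and let $G(s)=\sup_t\,(B(st)-A(t))$. Theorem \ref{T1} states that $T_f$ acts as in \eqref{W} if and only if $f$ is locally Lipschitz continuous, the constant $f(0)$ belongs to $L^B(\Omega)$, and
$$E_f(|u|)\in L^G(\Omega)\quad\text{for every }u\in W^{1,A}(\Omega).$$
The composition problem is thus equivalent to a zero-order embedding. Moreover, an operator that acts is always modularly continuous. Norm continuity is characterized in Theorem \ref{T2} through the oscillation of $f'$. For instance, let $B=A$ fail the $\Delta_2$-condition near infinity. Then norm continuity requires $f\in C^1$, and it forces $f$ to be affine if $W^{1,A}(\Omega)$ contains an unbounded function. On regular domains both criteria are made explicit in Theorem \ref{T3}. It follows that \eqref{BCcond} is necessary, whereas the condition near zero used in \cite{BC} for domains of infinite measure can be relaxed.

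Theorem \ref{T4} is the corresponding result for \eqref{V}. It also determines exactly which spaces $V_0^{1,\Phi}(\Omega)$ enjoy automatic continuity. On bounded sets and on $\rn$, Theorem \ref{T5} converts the criteria into a pointwise inequality involving an isocapacitary function of $\Phi$. We do not compute this function for every $\Phi$. Explicit criteria are obtained in Theorem \ref{T6}, and in Corollary \ref{C2} for orthotropic Sobolev spaces, where the exact range of exponents can be larger than the one in \cite{BC}.

The function $G$ is the generalized Young conjugate. Le\'snik and Tomaszewski \cite{LT} showed that this conjugate generates the pointwise multipliers between two Orlicz spaces. Our main step is to show that \emph{gradients} suffice to detect whether $E_f(|u|)$ is a multiplier. We flatten $u$ on its dyadic layers, at heights where $|f'|$ is almost maximal, and add fine oscillations there. Neither operation uses any property of $\partial\Omega$. Saw-tooth functions and gliding humps are traditional in this subject, see \cite{AZ,MM2}. Continuity follows from a lattice property and from the theorem of \cite{MM3} in $W^{1,1}$. The explicit criteria also use Cianchi's embeddings \cite{C1,C2,C3}, Maz'ya's truncation method \cite{Ma}, and Young type inequalities like those in \cite[Section 5]{BC}.

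Section \ref{S2} contains the background. The isotropic and anisotropic results are stated in Sections \ref{S3} and \ref{S4}. Section \ref{S5} collects the lemmas needed for the proofs, which are given in Section \ref{S6}.

\section{Background}\label{S2}

\subsection{Young functions and Orlicz-Sobolev spaces}

We use the definitions of \cite{BC}. An \emph{$n$-dimensional Young function} is a convex, even, lower semicontinuous function $\Phi:\rn\to[0,\infty]$ which vanishes at $0$, is finite near $0$, and tends to $\infty$ at infinity. It is \emph{non-degenerate} if it vanishes only at $0$. In that case, for every $\varepsilon>0$ there is $c_\varepsilon$ such that
\begin{equation}\label{nd}
|\xi|\le\varepsilon+c_\varepsilon\Phi(\xi)\quad\text{for }\xi\in\rn.
\end{equation}
If $\Phi(\xi)=A(|\xi|)$, then $\Phi$ is called isotropic and $A$ is called a \emph{Young function}. We write $\Phi\in\Delta_2$ globally (near infinity) if $\Phi$ is finite-valued and $\Phi(2\xi)\le c\,\Phi(\xi)$ for all (for all large) $\xi$.

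\emph{Throughout, $A$ and $\Phi$ are non-degenerate, while $B$ and $\Psi$ are arbitrary. All of them may take the value $\infty$.} When dealing with \eqref{W} we set $\Phi=A(|\cdot|)$ and $\Psi=B(|\cdot|)$. The letter $\delta$ always denotes a number in $(0,1]$, $\BB_r$ is the ball of radius $r$ centered at $0$, and $n'=n/(n-1)$.

The space $L^\Phi$ consists of the fields $w$ with $\int_\Omega\Phi(w/\lambda)\dx<\infty$ for some $\lambda>0$, and carries the Luxemburg norm. The space $L^A(\Omega)$ is defined in the same way, and
$$W^{1,A}(\Omega)=\{u\in W^{1,1}_{\rm loc}(\Omega):u,\,|\nabla u|\in L^A(\Omega)\}$$
is normed by $\|u\|_{L^A}+\|\nabla u\|_{L^A}$. The space $V_0^{1,\Phi}(\Omega)$ consists of those $u\in W^{1,1}_{\rm loc}(\rn)$ which vanish a.e.\ outside $\Omega$ and satisfy $\nabla u\in L^\Phi$ and $|\{|u|>t\}|<\infty$ for $t>0$. Its norm is $\|\nabla u\|_{L^\Phi}$. The modulars of these two spaces are, respectively,
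$$\rho(u)=\int_\Omega A(|u|)+A(|\nabla u|)\dx\qquad\text{and}\qquad\rho(u)=\int_\Omega\Phi(\nabla u)\dx.$$
One says that $u_k\to u$ \emph{modularly} if $\rho((u_k-u)/\lambda)\to0$ for some $\lambda>0$. Norm convergence means that this holds for every $\lambda>0$. An operator is \emph{modularly continuous} if it preserves modular convergence of sequences.

\subsection{Sobolev inequalities}

Let $\Phi_\circ$ be the Young function such that $|\{\Phi_\circ(|\cdot|)\le t\}|=|\{\Phi\le t\}|$ for $t\geq0$. Two conditions will recur:
\begin{align}
\int_0\Big(\frac t{\Phi_\circ(t)}\Big)^{\frac1{n-1}}{\rm d}t&<\infty,\label{zero}\\
\int^\infty\Big(\frac t{\Phi_\circ(t)}\Big)^{\frac1{n-1}}{\rm d}t&=\infty.\label{inf}
\end{align}
Under \eqref{zero}, set
$$H_\Phi(s)=\bigg(\int_0^s\Big(\frac t{\Phi_\circ(t)}\Big)^{\frac1{n-1}}{\rm d}t\bigg)^{1/n'},\qquad\Phi_n=\Phi_\circ\circ H_\Phi^{-1}.$$
The Young function $\Phi_n$ is non-degenerate, and Cianchi's inequality \cite{C3} reads
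\begin{equation}\label{sob}
\int_\rn\Phi_n\Big(\frac{|u|}{c(n)\rho(u)^{1/n}}\Big)\dx\le\rho(u)\quad\text{for }u\in V_0^{1,\Phi}(\rn).
\end{equation}
If \eqref{inf} also holds, then $\Phi_\circ$, $H_\Phi$ and $\Phi_n$ are homeomorphisms of $[0,\infty)$, and
\begin{equation}\label{sobE}
\int_\rn\Phi_n(\lambda|u|)\dx<\infty\quad\text{for all }u\in V_0^{1,\Phi}(\rn)\text{ and }\lambda>0.
\end{equation}
To see this, assume that $\rho(u)<\infty$ and apply \eqref{sob} to $\min\{|u|,\tau\}$ and $(|u|-1/\tau)_+$, whose modulars tend to $0$ with $\tau$.

The function $\widehat\Phi=\Phi+|\cdot|$ is comparable to $\Phi$ near infinity and always satisfies \eqref{zero}. In the isotropic case we write $H_n=H_{\widehat\Phi}$ and $A_n=\widehat\Phi_n$.

We call $\Omega$ \emph{regular} in either of the following two cases:
\begin{itemize}
\item $\Omega\in\mathcal G_{1/n'}$, that is, $|\Omega|<\infty$ and $\min\{|S|,|\Omega\setminus S|\}^{1/n'}\le cP(S;\Omega)$ for measurable $S\subset\Omega$, where $P$ is the relative perimeter;
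\item $\Omega$ admits a linear extension operator which is bounded in $W^{1,1}$ and in $W^{1,\infty}$.
\end{itemize}
Let $\Omega$ be regular. If \eqref{inf} fails, then $W^{1,A}(\Omega)\subset L^\infty(\Omega)$. If \eqref{inf} holds, then
\begin{equation}\label{sobW}
\int_{\{|u|>1\}}A_n(\lambda|u|)\dx<\infty\quad\text{for all }u\in W^{1,A}(\Omega)\text{ and }\lambda>0.
\end{equation}
See \cite{C1,C2} and \cite[Section 2.1 and Lemma 5.6]{BC}.

\subsection{Generalized conjugates and the chain rule}

For $s\ge0$ define
$$G_\delta(s)=\sup\{\delta\Psi(s\xi)-\Phi(\xi):\Phi(\xi)<\infty\},\qquad G=G_1.$$
The function $G_\delta$ is convex, non-decreasing and left-continuous, vanishes at $0$, and tends to $\infty$. It may be infinite in $(0,\infty)$, in which case $L^G(\Omega)=\{0\}$. For $0<\theta\le1$,
\begin{gather}
G(\delta s)\le G_\delta(s)\le G(s),\qquad G_{\theta\delta}\le\theta G_\delta,\label{Gprop}\\
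\Psi(\delta s\xi)\le\delta\Psi(s\xi)\le\Phi(\xi)+G_\delta(s).\label{young}
\end{gather}
In particular,
\begin{equation}\label{holder}
\|hw\|_{L^\Psi}\le2\|h\|_{L^G}\|w\|_{L^\Phi}.
\end{equation}

If $f$ is locally absolutely continuous, we denote by $\Lf$ the set of non-zero Lebesgue points of $f'$, and put $f'=0$ outside $\Lf$. With the convention $\sup\emptyset=0$, let
\begin{align*}
E_f(s)&=\sup\{|f'(a)|:a\in\Lf\cap[-s,s]\},\\
\omega_f(s,\delta)&=\sup\{|f'(a)-f'(b)|:a,b\in\Lf\cap[-s,s],\ |a-b|\le\delta s\}.
\end{align*}
Let $u\in W^{1,1}_{\rm loc}$. Then $\nabla u=0$ a.e.\ on the preimage of any null set. Moreover, $f(u)\in W^{1,1}_{\rm loc}$ if and only if $f'(u)\nabla u\in L^1_{\rm loc}$, and then $\nabla(f(u))=f'(u)\nabla u$ a.e. See \cite{SV,MM1}.

If $f$ is Lipschitz continuous, then $T_f$ is continuous in $W^{1,1}$ of a ball \cite{MM3}. By truncating $f$, one obtains for every locally Lipschitz $f$ that
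\begin{equation}\label{MM}
u_k\to u\text{ in }W^{1,1}_{\rm loc}\quad\Longrightarrow\quad f'(u_k)\nabla u_k\to f'(u)\nabla u\text{ locally in measure}.
\end{equation}

\section{Composition operators in isotropic spaces}\label{S3}

The first two theorems require nothing of the open set $\Omega$.

\begin{theo}\label{T1}
For any function $f:\R\to\R$, the following are equivalent.
\begin{enumerate}[(a)]
\item $T_f$ acts from $W^{1,A}(\Omega)$ into $W^{1,B}(\Omega)$.
\item $T_f$ acts between these spaces and is modularly continuous.
\item $f$ is locally Lipschitz continuous, the constant $f(0)$ belongs to $L^B(\Omega)$, and
\begin{equation}\label{act}
E_f(|u|)\in L^G(\Omega)
\end{equation}
for every $u\in W^{1,A}(\Omega)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
Assume that $T_f$ acts as in \eqref{W}. It is norm continuous if and only if, for every $u\in W^{1,A}(\Omega)$ and $\lambda>0$, there exists $\delta$ such that
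\begin{equation}\label{norm}
\int_\Omega G_\delta\big(\lambda\,\omega_f(|u|,\delta)\big)\dx<\infty.
\end{equation}
\end{theo}

On regular domains the function $u$ can be eliminated from both criteria.

\begin{theo}\label{T3}
Let $\Omega$ be regular, and let $f$ be locally Lipschitz continuous with $f(0)\in L^B(\Omega)$. Then $T_f$ acts as in \eqref{W} if and only if the functions $e_\delta=\delta E_f$ satisfy the following conditions.
\begin{enumerate}[(i)]
\item If \eqref{inf} holds, there exists $\delta$ such that
$$\delta B\big(t\,e_\delta(\delta H_n(t))\big)\le A(t)\quad\text{for }t\ge1/\delta.$$
\item If \eqref{inf} fails, for every $s>0$ there exists $\delta$ such that
$$\delta B(t\,e_\delta(s))\le A(t)+1\quad\text{for }t\ge0.$$
\item If $|\Omega|=\infty$, for every $\kappa>0$ there exists $\delta$ such that
$$\delta B(t\,e_\delta(\kappa t))\le A(t)\quad\text{for }0\le t\le\delta.$$
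\end{enumerate}
An acting operator is norm continuous if and only if the functions $e_\delta=\lambda\,\omega_f(\cdot,\delta)$ satisfy the same conditions for every $\lambda>0$.
\end{theo}

\begin{rem}
For $e_\delta=\delta E_f$, condition (i) follows from \eqref{BCcond}. Conversely, it implies \eqref{BCcond}, with $E(s)$ equal to the mean of $\delta^2E_f$ over $[\delta s/2,\delta s]$. Hence the converse of \cite[Theorem 3.5(ii)]{BC} holds.
\end{rem}

The next result shows that the failure of norm continuity found in \cite[Example 3.19]{BC} is a general phenomenon. An analogous role of the class $C^1$ is known in H\"older and Lipschitz spaces \cite{GS}.

\begin{coro}\label{C1}
Let $f(0)=0$.
\begin{enumerate}[(i)]
\item $T_f$ acts from $W^{1,A}(\Omega)$ into itself if and only if either $f$ is Lipschitz continuous, or $f$ is locally Lipschitz continuous and $W^{1,A}(\Omega)\subset L^\infty(\Omega)$.
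\item Let $A\notin\Delta_2$ near infinity. Then $T_f$ is a norm continuous map of $W^{1,A}(\Omega)$ into itself if and only if either $f$ is linear, or $f\in C^1(\R)$ and $W^{1,A}(\Omega)\subset L^\infty(\Omega)$.
\end{enumerate}
\end{coro}

\begin{ex}
Let $A(t)=t^p$ and $B(t)=t^q$, with $1\le q<p$. Then $G(s)=c\,s^{pq/(p-q)}$. Hence, for $r>0$ and any $\Omega$, the function $f(t)=|t|^rt$ acts from $W^{1,p}(\Omega)$ into $W^{1,q}(\Omega)$ if and only if $W^{1,p}(\Omega)\subset L^{rpq/(p-q)}(\Omega)$. If $p=n$ and $\Omega\in\mathcal G_{1/n'}$, a locally Lipschitz function $f$ acts if and only if $|f'(t)|\le c\exp(c|t|^{n'})$ for some $c$.
\end{ex}

\begin{ex}
Let $A(t)=\exp(-t^{-\alpha})$ and $B(t)=\exp(-t^{-\beta})$ near zero, and let $f(t)=|t|^rt$, where $\alpha,\beta,r>0$. Condition (iii) of Theorem \ref{T3} holds for $\delta E_f$ exactly when $\beta\ge\alpha/(r+1)$. The result in \cite[Example 3.18]{BC} requires a strict inequality.
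\end{ex}

\section{Composition operators in anisotropic spaces}\label{S4}

In a homogeneous space the modular need not control the size of a function. The relevant property is
\begin{equation}\label{C}
\rho(u_k)\to0\quad\Longrightarrow\quad|\{|u_k|>\tau\}|\to0\ \text{ for every }\tau>0.
\end{equation}
It holds in $V_0^{1,\Phi}(\Omega)$ if \eqref{zero} is satisfied, by \eqref{sob}. It also holds if $|\Omega|<\infty$, by \eqref{nd} and the inequality $\|u\|_{L^{n'}}\le c\|\nabla u\|_{L^1}$. In $W^{1,A}(\Omega)$ it always holds.

\begin{theo}\label{T4}
Let $f:\R\to\R$ be any function.
\begin{enumerate}[(i)]
\item $T_f$ acts as in \eqref{V} if and only if $f$ is locally Lipschitz continuous, $f(0)=0$, and \eqref{act} holds for every $u\in V_0^{1,\Phi}(\Omega)$.
\item Assume \eqref{C}. If $T_f$ acts, then it is modularly continuous. It is norm continuous if and only if, for every $u\in V_0^{1,\Phi}(\Omega)$ and $\lambda>0$, condition \eqref{norm} holds for some $\delta$.
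\item If \eqref{C} fails, then there exist $\Psi$ and a Lipschitz function $f$ such that $T_f$ acts but is not modularly continuous.
\end{enumerate}
\end{theo}

\begin{rem}
Some assumption of this kind is needed even if $\Psi=\Phi$, and should be added to \cite[Theorems 3.2(i) and 4.1(i)]{BC}. Take $\Omega=\rn$, $\Phi(\xi)=|\xi|^p$ with $p>n$, and $f(t)=|t|$. Let $\eta\in C_c^\infty(\rn)$, with $0\le\eta\le1$ and $\eta=1$ near $0$. Then $u_k=\eta(\cdot/k)-\eta$ converges to $u=-\eta$ in $V_0^{1,\Phi}(\rn)$. However, $\nabla|u_k|-\nabla|u|=-2\nabla\eta$ on the support of $\eta$ for large $k$.
\end{rem}

For the pointwise criteria, let
$$\mu_\delta(s)=\sup\big\{|\{|v|\ge s\}|:v\in V_0^{1,\Phi}(\Omega),\ \rho(v)\le\delta\big\}\quad\text{for }s>0.$$
In the next two theorems $f$ is locally Lipschitz continuous, $f(0)=0$, and $1/0=\infty$.

\begin{theo}\label{T5}
Assume that either $\Omega$ is bounded, or $\Omega=\rn$ and \eqref{zero} holds. Let $e_\delta=\delta E_f$. Then $T_f$ acts as in \eqref{V} if and only if for every $\kappa>0$ there exists $\delta$ such that $G_\delta(e_\delta(\kappa))<\infty$ and
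$$\delta\Psi(e_\delta(\kappa s)\xi)\le\Phi(\xi)+\frac1{\mu_\delta(s)}\quad\text{for }s>0,\ \xi\in\rn.$$
An acting operator is norm continuous if and only if the same holds with $e_\delta=\lambda\,\omega_f(\cdot,\delta)$ for every $\lambda>0$.
\end{theo}

\begin{theo}\label{T6}
Assume \eqref{inf}, and let $e_\delta=\delta E_f$.
\begin{enumerate}[(i)]
\item Let $\Omega=\rn$. Assume that $\Phi$ satisfies \eqref{zero} and is either isotropic or in $\Delta_2$ globally. Then $T_f$ acts as in \eqref{V} if and only if, for some $\delta$,
$$\delta\Psi(e_\delta(s)\xi)\le\Phi(\xi)+\Phi_n(s/\delta)\quad\text{for }s\ge0,\ \xi\in\rn.$$
\item Let $|\Omega|<\infty$. Assume that either $\Phi$ is isotropic, or $\Phi\in\Delta_2$ near infinity and $\Phi(\xi)\le\widehat\Phi_n(c|\xi|)$ for some $c$ and all large $\xi$. Then $T_f$ acts as in \eqref{V} if and only if, for some $\delta$,
$$\delta\Psi(e_\delta(s)\xi)\le1+\Phi(\xi)+\widehat\Phi_n(s/\delta)\quad\text{for }s\ge0,\ \xi\in\rn.$$
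\end{enumerate}
In both cases, an acting operator is norm continuous if and only if the same holds with $e_\delta=\lambda\,\omega_f(\cdot,\delta)$ for every $\lambda>0$.
\end{theo}

Up to constants, these acting conditions are those of \cite[Theorem 4.2]{BC}, in the form given in \cite[Lemma 5.8]{BC}. The upper bound on $\Phi$ in (ii) cannot be omitted, as the next result shows.

\begin{coro}\label{C2}
Let $\Omega$ be bounded, $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ and $\Psi(\xi)=\sum_i|\xi_i|^{q_i}$, with $1\le q_i\le p_i<\infty$. Assume that the harmonic mean $\overline p$ of the $p_i$ is less than $n$, and set
$$\overline p^{\,*}=\frac{n\overline p}{n-\overline p},\qquad P=\max\{\overline p^{\,*},p_1,\dots,p_n\},\qquad\gamma=\min_i\Big(\frac1{q_i}-\frac1{p_i}\Big).$$
Then $T_f$ acts as in \eqref{V} if and only if $f$ is locally Lipschitz continuous, $f(0)=0$, and $|f'(t)|\le c(1+|t|)^{\gamma P}$ for some $c$. In this case $T_f$ is norm continuous.
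\end{coro}

The exponent allowed in \cite[Example 4.5]{BC} is $\gamma\overline p^{\,*}$. The number $P$ is familiar from the embedding theory of these spaces \cite{FGK}.

\section{Technical lemmas}\label{S5}

We treat the two settings together. The pair $(X,Y)$ stands for the spaces in either \eqref{W} or \eqref{V}, and $\rho$ is the modular of $X$. Local notions refer to $\Omega$ in the first case, and to $\rn$ in the second.

A \emph{gauge} is a family of functions $e_\delta:[0,\infty)\to[0,\infty)$ such that $e_\delta(0)=0$ and $e_\delta(s)$ is non-decreasing in both $s$ and $\delta$. We set $F_\delta=G_\delta\circ e_\delta$. By \eqref{Gprop},
\begin{equation}\label{absorb}
F_{\theta\delta}\le\theta F_\delta\quad\text{for }0<\theta\le1.
\end{equation}
The gauge is \emph{admissible} if for every $u\in X$ there exists $\delta$ with $\int_\Omega F_\delta(|u|)\dx<\infty$. By \eqref{Gprop} again, \eqref{act} holds for all $u\in X$ if and only if $\delta E_f$ is admissible. The criterion for norm continuity says that $\lambda\,\omega_f(\cdot,\delta)$ is admissible for every $\lambda>0$. We shall often refer to the condition
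\begin{equation}\label{L}
\text{for every $s>0$ there exists $\delta$ such that }F_\delta(s)<\infty.
\end{equation}
Every admissible gauge satisfies \eqref{L}, because $X$ contains functions equal to $s$ on a ball.

\subsection{Lattice properties}

\begin{lem}\label{lattice}
Assume \eqref{C}, and let $\{u_j\}\subset X$.
\begin{enumerate}[(i)]
\item If $\rho(u_j)\to0$, then $u_j\to0$ in $W^{1,1}_{\rm loc}$.
\item If $\sum_j\rho(u_j)<\infty$, then $U=\sup_j|u_j|$ belongs to $X$ and $\rho(U)\le\sum_j\rho(u_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i). By \eqref{nd}, $\nabla u_j\to0$ in $L^1_{\rm loc}$. The conclusion follows from \eqref{C} and the Poincar\'e inequality on balls.

Part (ii). Let $U_{l,m}=\max_{l\le j\le m}|u_j|$. Since $\Phi$ is even, $\Phi(\nabla U_{l,m})\le\sum_{j\ge l}\Phi(\nabla u_j)$ a.e., and $\rho(U_{l,m})\le\sum_{j\ge l}\rho(u_j)$. By \eqref{C}, $|\{\sup_{j\ge l}|u_j|>\tau\}|\to0$ as $l\to\infty$, for every $\tau>0$. Hence $U$ is finite a.e.\ and $|\{U>\tau\}|<\infty$.

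By \eqref{nd}, the gradients of $U_{1,m}$ have a common locally integrable majorant. Since $U_{1,m}\uparrow U<\infty$, the Poincar\'e inequality shows that $U_{1,m}$ is bounded in $L^1_{\rm loc}$. Thus $U_{1,m}\to U$ weakly in $W^{1,1}_{\rm loc}$. The lower semicontinuity of $\rho$ completes the proof.
\end{proof}

\begin{lem}\label{uniform}
Assume \eqref{C}, and let $e_\delta$ be admissible. For every $u\in X$ and $\kappa>0$ there exists $\delta$ such that
$$\int_\Omega F_\delta(|u|+\kappa|v|)\dx\le1\quad\text{whenever }v\in X,\ \rho(v)\le\delta.$$
In particular, for every $\kappa>0$ there exists $\delta$ such that
\begin{equation}\label{weak}
F_\delta(\kappa s)\,|\{|v|\ge s\}|\le1\quad\text{whenever }s>0,\ v\in X,\ \rho(v)\le\delta.
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are $v_j$ with $\rho(v_j)\le2^{-j}$ and $\int_\Omega F_{2^{-j}}(|u|+\kappa|v_j|)\dx>1$. By Lemma \ref{lattice}, $U=|u|+\kappa\sup_j|v_j|\in X$. Admissibility and \eqref{absorb} give $\int_\Omega F_{2^{-j}}(U)\dx\to0$, a contradiction.
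\end{proof}

\subsection{Plateaus and oscillations}

Property \eqref{C} is not assumed in this subsection.

\begin{lem}\label{disjoint}
Let $g_1\ge g_2\ge\cdots$ be measurable functions from $\Omega$ into $[0,\infty]$, with $\int_\Omega g_j\dx=\infty$ for every $j$. Then there are pairwise disjoint open sets $\Omega_j\subset\Omega$ such that $\int_{\Omega_j}g_j\dx>1$.
\end{lem}

\begin{proof}
Extend $g_j$ by $0$. Let $Z_j$ be the set of points of the compact space $\rn\cup\{\infty\}$ that have no neighborhood on which $g_j$ is integrable. These sets are compact, non-empty and nested, so they have a common point $x_0$. Put $d(x)=|x-x_0|$, or $d(x)=1/|x|$ if $x_0=\infty$. By monotone convergence we can choose $r_1>r_2>\dots>0$ recursively so that the sets $\Omega_j=\Omega\cap\{r_{j+1}<d<r_j\}$ have the required property.
\end{proof}

We call a function $h(x,t)$ \emph{elementary} if $h(x,t)=\sum_i\chi_{S_i}(x)g_i(t)$, where the $S_i$ are countably many disjoint measurable sets, and the $g_i:\R\to\R$ are Borel functions which are approximately continuous at $0$.

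\begin{lem}\label{osc}
Let $J\subset\N$. For $j\in J$, let $\Omega_j\subset\Omega$ be pairwise disjoint open sets, and let $h_j$ be elementary functions such that
$$\int_{\Omega_j}G_{2^{-j}}(|h_j(x,0)|)\dx>1.$$
Then there exists $z\in X$ such that
$$\int_{\Omega_j}\Psi\big(h_j(x,z)\nabla z\big)\dx>\frac12\quad\text{for every }j\in J.$$
\end{lem}

\begin{proof}
Fix $j$, and write $\delta=2^{-j}$ and $h=h_j$. In Steps 1--3, integrals are taken over $\Omega_j$.

\emph{Step 1.} There is a simple field $w$, vanishing outside a bounded subset of $\Omega_j$, such that
\begin{equation}\label{field}
\int\Phi(w)\dx\le\delta,\qquad\int\Psi(h(x,0)w)\dx>\frac12.
\end{equation}
Indeed, by monotone convergence there is a simple function $0\le g\le|h(\cdot,0)|$, with bounded support, such that $\int G_\delta(g)\dx>1$. On each level set of $g$, choose a nearly optimal vector in the definition of $G_\delta$, taking $0$ where $G_\delta(g)=0$. This gives a simple field $w$ with
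$$\Phi(w)<\infty,\qquad\delta\Psi(gw)\ge\Phi(w),\qquad\int\big(\delta\Psi(gw)-\Phi(w)\big)\dx>1.$$
If $\int\Phi(w)\dx\le\delta$, then \eqref{field} holds. Otherwise, restrict $w$ to a subset on which this integral equals $\delta$. Then $\int\Psi(gw)\dx\ge1$, and \eqref{field} holds again.

\emph{Step 2.} Let $w_m$ be the mean of $w$ on each dyadic cube of side $2^{-m}$ whose closure lies in $\Omega_j$, and let $w_m=0$ elsewhere. Then $w_m\to w$ a.e. By Jensen's inequality, the lower semicontinuity of $\Psi$ and Fatou's lemma, $w_m$ satisfies \eqref{field} for large $m$. We may therefore assume that $w$ equals a constant $\xi_Q\ne0$ on each of finitely many disjoint open cubes $Q\Subset\Omega_j$, and vanishes elsewhere.

\emph{Step 3.} Since $\Phi$ is non-degenerate and continuous at $0$, there is $r>0$ such that $\Phi(\xi)\le\min_Q\Phi(\xi_Q)$ for $|\xi|\le r$. For $0<\tau\le1$ define
$$\zeta_\tau(x)=\min\big\{\dist(\xi_Q\cdot x,2\tau\Z),\ r\dist(x,\partial Q)\big\}\quad\text{for }x\in Q,$$
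and $\zeta_\tau=0$ outside the cubes. This function is Lipschitz continuous, $0\le\zeta_\tau\le\tau$, and $\Phi(\nabla\zeta_\tau)\le\Phi(w)$ a.e. Hence $\rho(\zeta_\tau)\le2\delta$ for small $\tau$.

Where $\dist(x,\partial Q)>\tau/r$, the minimum equals its first entry, and $\nabla\zeta_\tau=\pm\xi_Q$ a.e. The image of the Lebesgue measure on $Q$ under $x\mapsto\xi_Q\cdot x$ has bounded density and bounded support. Thus, for every Borel set $Z\subset\R$,
$$|\{x\in Q:\dist(\xi_Q\cdot x,2\tau\Z)\in Z\}|\le c\,\frac{|Z\cap[0,\tau]|}{\tau},$$
with $c$ independent of $Z$ and $\tau$. Take $Z=\{|g_i-g_i(0)|>\varepsilon\}$, where the $g_i$ are the functions defining $h$. By approximate continuity, $g_i(\zeta_\tau)\to g_i(0)$ in measure on $Q$ as $\tau\to0$. Hence $h(x,\zeta_\tau)\to h(x,0)$ in measure on each $Q$, and a.e.\ along a sequence $\tau\to0$.

Since $\Psi$ is even and lower semicontinuous, Fatou's lemma and \eqref{field} provide $z_j=\zeta_\tau$, compactly supported in $\Omega_j$, such that
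$$0\le z_j\le2^{-j},\qquad\rho(z_j)\le2^{1-j},\qquad\int\Psi(h(x,z_j)\nabla z_j)\dx>\frac12.$$

\emph{Step 4.} The series $z=\sum_jz_j$ converges uniformly, and $\{z>t\}$ is bounded for $t>0$. The supports are disjoint, so \eqref{nd} gives $\sum_j|\nabla z_j|\le1+c_1\sum_j\Phi(\nabla z_j)$. Thus the series converges in $W^{1,1}_{\rm loc}(\rn)$. Finally, $\rho(z)=\sum_j\rho(z_j)<\infty$, whence $z\in X$.
\end{proof}

\begin{lem}\label{plateau}
\begin{enumerate}[(i)]
\item There exist disjoint open balls $O_j\subset\Omega$, $j\in\N$, and a function $\eta\in X$ equal to $1$ on all of them, with the following property. Every bounded real sequence has a subsequence $\{a_j\}$ such that some $v\in X$ equals $a_j$ on $O_j$ for every $j$.
\item Let $u\in X$ and $D_k=\{2^{k-1}<|u|\le2^k\}$ for $k\in\Z$. Let $I\subset\Z$ consist of integers of the same parity, and let $|a_k|\le\delta2^k$ for $k\in I$. Then there exists $v\in X$ such that $v=a_k$ on $D_k$ for $k\in I$, and $\|v\|_X\le5\delta\|u\|_X$.
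\end{enumerate}
\end{lem}

\begin{proof}
Part (i). Let $\eta\in C_c^\infty(\Omega)$ equal $1$ on a ball. In this ball choose balls $O_j$, of radius $r_j$, whose doubles are disjoint and still contained in it. Pass to a subsequence such that $|a_j-a|\le r_j$ for some $a\in\R$. The function $v=a\eta+\sum_j(a_j-a)(1-\dist(\cdot,O_j)/r_j)_+$ is Lipschitz continuous and compactly supported in $\Omega$.

Part (ii). Put $a_k=0$ for the remaining integers of that parity. Let $\phi=a_k$ on $[2^{k-1},2^k]$ for all $k$ of that parity, interpolate linearly, and set $\phi(0)=0$. The function $\phi$ is $5\delta$-Lipschitz. Take $v=\phi(|u|)$.
\end{proof}

\subsection{Test functions}

The next two lemmas serve only for the explicit criteria.

\begin{lem}\label{peak}
Assume \eqref{zero} and \eqref{inf}, and let $\Phi$ be either isotropic or in $\Delta_2$ globally. Set $s_N=\Phi_n^{-1}(2^N)$. There exist $c,C>0$ such that, for every $N\in\Z$, some compactly supported Lipschitz function $u_N$ satisfies
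$$\int_\rn\Phi(\nabla u_N)\dx\le C,\qquad|\{u_N\ge cs_N\}|\ge c2^{-N}.$$
If $\Phi$ is isotropic, or if $\Phi(\xi)\le\Phi_n(c_0|\xi|)$ for some $c_0$ and all large $\xi$, then the supports can be taken in a fixed ball for large $N$.
\end{lem}

\begin{proof}
Let $t_k=\Phi_\circ^{-1}(2^k)$ and $b_k=2^{-k/n}t_k$, so that $s_k=H_\Phi(t_k)$. The definition of $H_\Phi$ and the monotonicity of $\Phi_\circ(t)/t$ give
$$b_k\le s_k,\qquad s_k^{n'}-s_{k-1}^{n'}\le2b_k^{n'}.$$
Choose $m\le N$ with $s_{m-1}^{n'}\le s_N^{n'}/2$, taking $m=0$ if $N$ is large. Put
$$\beta=\Big(\sum_{k=m}^Nb_k^{n'}\Big)^{1/n'},\qquad\theta_k=(b_k/\beta)^{n'-1}\quad\text{for }m\le k\le N.$$
Then $\beta\ge\max\{s_N/4,b_N\}$, $\sum\theta_k^n=1$ and $\sum\theta_kb_k=\beta$.

\emph{The isotropic case.} Let $R_k=2^{-N/n}+\sum_{l=k}^N\theta_l2^{-l/n}$ for $m\le k\le N+1$. Let $u_N$ be the continuous radial function which vanishes for $|x|\ge R_m$, has slope $-t_k$ for $R_{k+1}<|x|<R_k$, and is constant for $|x|\le2^{-N/n}$. This constant equals $\beta$. By Young's convolution inequality,
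$$\int_\rn\Phi(\nabla u_N)\dx\le|\BB_1|\sum_{k=m}^N2^kR_k^n=|\BB_1|\sum_{k=m}^N\Big(2^{-\frac{N-k}n}+\sum_{l=k}^N\theta_l2^{-\frac{l-k}n}\Big)^n\le C.$$
If $m=0$, then $R_m\le C$ as well.

\emph{The $\Delta_2$ case.} Choose $d\in\N$ with $\Phi(2\xi)\le2^d\Phi(\xi)$. The convex bodies $K_k=\{\Phi\le2^k\}$ satisfy $2K_k\subset K_{k+d}$. Hence
\begin{equation}\label{mink}
K_m+\dots+K_k\subset2dK_k.
\end{equation}
Let $\sigma_k(x)=\max_{\xi\in K_k}\xi\cdot x$. Then $\nabla\sigma_k\in K_k$ a.e. The set $\{\sigma_k\le1\}$ is the polar body of $K_k$. By John's ellipsoid theorem, its measure is comparable to $1/|K_k|$, and hence to $t_k^{-n}$, with constants depending only on $n$. Define
$$u_N=\frac1{2d}\sum_{k=m}^N(\theta_kb_k-\sigma_k)_+,\qquad P_k=\{\sigma_k<\theta_kb_k\}.$$
We have $|P_k|\le C\theta_k^n2^{-k}$. For a.e.\ $x\in\bigcup_kP_k$, the inclusion \eqref{mink} gives $\nabla u_N(x)\in K_k$, where $k$ is the largest index with $x\in P_k$. Therefore
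$$\int_\rn\Phi(\nabla u_N)\dx\le\sum_k2^k|P_k|\le C.$$
By \eqref{mink} again, $u_N\ge\beta/(2d)-\sigma_N$. Thus $u_N\ge\beta/(4d)$ on $\{\sigma_N\le b_N/(4d)\}$, a set of measure at least $c2^{-N}$.

Finally, if $\Phi(\xi)\le\Phi_n(c_0|\xi|)$ for large $\xi$, then $\BB_{s_k/c_0}\subset K_k$ for large $k$. Since $\theta_kb_k\le s_k$, the sets $P_k$ with $k\ge0$ lie in a fixed ball.
\end{proof}

\begin{lem}\label{spread}
Let $|\Omega|=\infty$ and $M\ge1$. There is a compactly supported $1$-Lipschitz function $\eta:\rn\to[0,1]$ such that $|\Omega\cap\{\eta=1\}|\ge M$ and $|\Omega\cap\{\eta>0\}|\le4\cdot9^nM$.
\end{lem}

\begin{proof}
Assign to each closed unit lattice cube $Q$ the mass $|Q\cap\Omega|\le1$. Call $Q$ good if no cube touching it has more than $2\cdot3^n$ times its mass. Starting from a cube of positive mass, pass to such a heavier neighbor as long as possible. This process ends at a good cube.

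At most $3^{nl}$ cubes reach a given good cube in $l$ steps, and each has at most $(2\cdot3^n)^{-l}$ times its mass. Hence $|\Omega|\le2\sum_{Q\text{ good}}|Q\cap\Omega|$, and the last sum is infinite. Choose a finite union $K$ of good cubes with $M\le|K\cap\Omega|\le M+1$, and take $\eta=(1-\dist(\cdot,K))_+$.
\end{proof}

\section{Proofs of the main results}\label{S6}

\subsection{Arbitrary open sets}

\begin{proof}[Proof of Theorem \ref{T1}, and of Theorem \ref{T4} except for norm continuity]
\

\emph{Step 1: sufficiency for acting.} Let $f$ satisfy the stated conditions, and let $u\in X$. We have $|f'(u)|\le E_f(|u|)$ and $|f(u)-f(0)|\le E_f(|u|)|u|$. By \eqref{holder}, $f'(u)\nabla u\in L^\Psi$, and in the case \eqref{W} also $f(u)\in L^B(\Omega)$. In the case \eqref{V}, the sets $\{|f(u)|>t\}$ have finite measure, since $f$ is continuous and $f(0)=0$. The chain rule gives $f(u)\in Y$.

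In Steps 2--5 we assume that $T_f(X)\subset Y$. Then $T_f(0)\in Y$, which is the stated condition on $f(0)$.

\emph{Step 2: $f$ is locally absolutely continuous.} Let $a<b$. Choose a Lipschitz function $u$, compactly supported in $\Omega$, which on some cube depends only on $x_1$ and is first equal to $a$, then affine, and then equal to $b$. Since $f(u)$ belongs to $W^{1,1}$ of this cube, $f$ agrees a.e.\ in $[a,b]$ with an absolutely continuous function $g_{a,b}$, and $g_{a,b}(b)=f(b)$. If $a<t<b$, then $g_{a,t}=g_{a,b}$ in $[a,t]$. Hence $f(t)=g_{a,b}(t)$ for every $t\in(a,b)$.

\emph{Step 3: testing on plateaus.} Suppose that $v\in X$ takes only countably many values on a measurable set $S\subset\Omega$, all of them in $\Lf$. We claim that
\begin{equation}\label{claim}
\int_SG_\delta(\delta|f'(v)|)\dx<\infty\quad\text{for some }\delta.
\end{equation}
If not, apply Lemma \ref{disjoint} to $g_j=G_{2^{-j}}(2^{-j}|f'(v)|)\chi_S$. Then apply Lemma \ref{osc} to the elementary functions $h_j(x,t)=2^{-j}f'(v(x)+t)\chi_S(x)$, obtaining $z\in X$. Since $\nabla v=0$ a.e.\ in $S$, we have $\nabla(f(v+z))=f'(v+z)\nabla z$ a.e.\ in $S$. Therefore
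$$\int_\Omega\Psi\big(2^{-j}\nabla(f(v+z))\big)\dx>\frac12\quad\text{for every }j.$$
This contradicts $f(v+z)\in Y$.

\emph{Step 4: $f$ is locally Lipschitz continuous.} Otherwise there is a bounded sequence $\{a_j\}\subset\Lf$ along which $|f'(a_j)|$ increases so fast that
$$|O_j|\,G_{2^{-j}}(2^{-j}|f'(a_j)|)>1,$$
where the $O_j$ are the balls of Lemma \ref{plateau}(i). This property passes to relabelled subsequences. The function $v$ given by that lemma violates \eqref{claim} on $S=\bigcup_jO_j$.

\emph{Step 5: proof of \eqref{act}.} Let $u\in X$. For $k\in\Z$ choose $a_k\in\Lf\cap[-2^k,2^k]$ with $2|f'(a_k)|\ge E_f(2^k)$. Let $I$ be the set of even integers, let $v$ be given by Lemma \ref{plateau}(ii), and let $S=\bigcup_{k\in I}D_k$. Then $E_f(|u|)\le2|f'(v)|$ in $S$. By \eqref{claim} and \eqref{Gprop}, $E_f(|u|)\chi_S\in L^G(\Omega)$. The same holds for the odd integers. Since $E_f(0)=0$, we obtain \eqref{act}.

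\emph{Step 6: modular continuity under \eqref{C}.} Let $T_f$ act, and let $u_k\to u$ modularly in $X$. Fix $\lambda$ with $\rho((u_k-u)/\lambda)\to0$ and $\rho(u/\lambda)<\infty$. Let $\delta$ be given by Lemma \ref{uniform} for the gauge $\delta E_f$, the function $u$, and $\kappa=\lambda$. We show that the modular in $Y$ of $\frac{\delta^2}{4\lambda}(f(u_k)-f(u))$ tends to $0$.

The constant is now fixed, so it suffices to prove this along a subsequence of any given subsequence. We may thus assume that $\sum_k\rho((u_k-u)/\lambda)\le\delta$. By Lemma \ref{lattice}, $V=\sup_k|u_k-u|/\lambda$ belongs to $X$ and $\rho(V)\le\delta$. With $U=|u|+\lambda V$, the function $g=G_\delta(\delta E_f(U))$ is therefore integrable. Since $|u|,|u_k|\le U$, convexity and \eqref{young} give
$$\Psi\Big(\frac{\delta^2}{4\lambda}\big(f'(u_k)\nabla u_k-f'(u)\nabla u\big)\Big)\le g+\Phi\Big(\frac{\nabla u}\lambda\Big)+\sum_j\Phi\Big(\frac{\nabla u_j-\nabla u}\lambda\Big).$$
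In the case \eqref{W} they also give
$$B\Big(\frac{\delta^2}{4\lambda}|f(u_k)-f(u)|\Big)\le g+A(V).$$
The right-hand sides are integrable and independent of $k$. The left-hand sides tend to $0$ locally in measure, by Lemma \ref{lattice}(i) and \eqref{MM}. Dominated convergence proves the claim.

\emph{Step 7: proof of Theorem \ref{T4}(iii).} If \eqref{C} fails, there are $\tau>0$ and $u_k\in X$ such that $\rho(u_k)\to0$ and $|\{|u_k|>2\tau\}|\ge\tau$. Let $f(t)=(|t|-\tau)_+$ and $\Psi(\xi)=|\xi|$. For $u\in X$, the set $\{|u|>\tau\}$ has finite measure, and $\nabla u$ is integrable on it by \eqref{nd}. Hence $T_f$ acts. However,
$$\|\nabla(f(u_k))\|_{L^1}\ge c\|f(u_k)\|_{L^{n'}}\ge c\,\tau^{1+1/n'},$$
so $T_f$ is not modularly continuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and of the norm criterion in Theorem \ref{T4}(ii)]
\

\emph{Sufficiency.} Let $u_k\to u$ in norm. Arguing along subsequences, we may assume that $\|u_k-u\|_X\le4^{-k}$. Then $\rho(2^k(u_k-u))\le2^{-k}$, and Lemma \ref{lattice} gives
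$$U=|u|+\sup_k2^k|u_k-u|\in X.$$
Hence $E_f(U)\in L^G(\Omega)$. In the case \eqref{W}, the bound $|f(u_k)-f(u)|\le E_f(U)|u_k-u|$ and \eqref{holder} show that $f(u_k)\to f(u)$ in $L^B(\Omega)$.

Let $\alpha_k=f'(u_k)$ where $u_k\in\Lf$, and $\alpha_k=f'(u)$ elsewhere. Let $\beta_k=(\alpha_k-f'(u))\chi_{\{u\in\Lf\}}$. Since gradients vanish a.e.\ on preimages of null sets,
$$\nabla(f(u_k))-\nabla(f(u))=\alpha_k(\nabla u_k-\nabla u)+\beta_k\nabla u\quad\text{a.e.}$$
Moreover, $|\alpha_k|\le E_f(U)$ and $|\beta_k|\le\omega_f(U,2^{-k})$. The first term on the right tends to $0$ in $L^\Psi$, by \eqref{holder}. By \eqref{MM}, it follows that $\beta_k\nabla u\to0$ locally in measure.

Fix $\kappa$ with $\rho(u/\kappa)<\infty$. Given $\lambda>0$, choose $\delta$ such that \eqref{norm} holds for $U$. If $2^{-k}\le\delta$, then \eqref{young} gives
$$\delta\Psi(\lambda\beta_k\nabla u/\kappa)\le\Phi(\nabla u/\kappa)+G_\delta(\lambda\,\omega_f(U,\delta)).$$
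By dominated convergence, $\int_\Omega\Psi(\lambda\beta_k\nabla u/\kappa)\dx\to0$. As $\lambda$ is arbitrary, $\|\beta_k\nabla u\|_{L^\Psi}\to0$.

\emph{Necessity.} Suppose that $e_\delta=\lambda\,\omega_f(\cdot,\delta)$ is not admissible for some $\lambda$. We shall find $v\in X$, an infinite set $J\subset\N$ and, for $j\in J$, functions $y_j\in X$, disjoint open sets $\Omega_j\subset\Omega$ and measurable sets $S_j\subset\Omega_j$, such that:
\begin{itemize}
\item $\|y_j\|_X\to0$;
\item on $S_j$, the functions $v$ and $v+y_j$ take finitely many values, all in $\Lf$;
\item $\int_{S_j}G_{2^{-j}}\big(2\lambda|f'(v+y_j)-f'(v)|\big)\dx>1$.
\end{itemize}
Granting this, apply Lemma \ref{osc} to
$$h_j(x,t)=2\lambda\big(f'(v(x)+y_j(x)+t)-f'(v(x)+t)\big)\chi_{S_j}(x).$$
Since $\nabla v=\nabla y_j=0$ a.e.\ in $S_j$, the resulting function $z\in X$ satisfies
$$\int_\Omega\Psi\Big(2\lambda\nabla\big(f(v+z+y_j)-f(v+z)\big)\Big)\dx>\frac12\quad\text{for }j\in J.$$
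Thus $T_f$ is not norm continuous at $v+z$. The construction splits into two cases.

\emph{Case 1: \eqref{L} fails at some $s$.} There are $a_j,b_j\in\Lf\cap[-s,s]$ such that
$$|a_j-b_j|\le2^{-j}s,\qquad G_{2^{-j}}\big(2\lambda|f'(b_j)-f'(a_j)|\big)=\infty.$$
Both properties pass to relabelled subsequences. Take $v$ and $\eta$ from Lemma \ref{plateau}(i), and set $J=\N$, $y_j=(b_j-a_j)\eta$ and $S_j=\Omega_j=O_j$.

\emph{Case 2: \eqref{L} holds.} Choose $u\in X$ with $\int_\Omega F_\delta(|u|)\dx=\infty$ for all $\delta$, and let $D_k$ be as in Lemma \ref{plateau}(ii). Each $D_k$ has finite measure. By \eqref{L}, any finite number of these sets contribute a finite amount to the integral when $\delta$ is small. By monotonicity in $\delta$, the integral over $\bigcup_{|k|>j}D_k$ is thus infinite for all $j$ and $\delta$. Consequently, for one of the two parity classes $I$, the non-increasing sequence
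$$g_j=F_{2^{-j}}(|u|)\sum_{k\in I,\,|k|>j}\chi_{D_k}$$
consists of non-integrable functions.

Let $\Omega_j$ be given by Lemma \ref{disjoint}. Choose finite sets $I_j\subset\{k\in I:|k|>j\}$ such that $\int_{S_j}g_j\dx>1$, where $S_j=\Omega_j\cap\bigcup_{k\in I_j}D_k$. Choose an infinite set $J$ such that the sets $I_j$, $j\in J$, are disjoint. For $j\in J$ and $k\in I_j$, take $a_k,b_k\in\Lf\cap[-2^k,2^k]$ with
$$|a_k-b_k|\le2^{k-j},\qquad2|f'(b_k)-f'(a_k)|\ge\omega_f(2^k,2^{-j}).$$
Lemma \ref{plateau}(ii) provides $v\in X$ equal to $a_k$ on $D_k$ for all these $k$. It also provides $y_j$ equal to $b_k-a_k$ on $D_k$ for $k\in I_j$, with $\|y_j\|_X\le5\cdot2^{-j}\|u\|_X$. The three required properties follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $B=A$, then $G=0$ in $[0,1]$ and $G=\infty$ in $(1,\infty)$. Thus $L^G=L^\infty$, and (i) follows from Theorem \ref{T1}.

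If $A\notin\Delta_2$ near infinity, then $G_\delta(1)=0$ and $G_\delta(2)=\infty$ for every $\delta$. The criterion of Theorem \ref{T2} becomes
$$\lim_{\delta\to0}\|\omega_f(|u|,\delta)\|_{L^\infty(\Omega)}=0\quad\text{for every }u\in W^{1,A}(\Omega).$$
If all these functions $u$ are bounded, this says that $f'$ is uniformly continuous on bounded subsets of $\Lf$, that is, $f\in C^1(\R)$. If some $u$ is unbounded, the norm equals $\sup_{a,b\in\Lf}|f'(a)-f'(b)|$ for every $\delta$. The criterion then says that $f'$ is constant.
\end{proof}

\subsection{Pointwise criteria}

Property \eqref{C} holds in all the situations below. In view of the results just proved, it suffices to show that the conditions in Theorems \ref{T3}, \ref{T5} and \ref{T6} characterize the admissibility of an arbitrary gauge.

\begin{proof}[Proof of Theorem \ref{T6}]
The conditions in (i) and (ii) say, respectively, that for some $\delta$ and all $s\geq0$,
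\begin{align}
F_\delta(s)&\le\Phi_n(s/\delta),\label{S0}\\
F_\delta(s)&\le1+\widehat\Phi_n(s/\delta).\label{S1}
\end{align}
They imply admissibility by \eqref{sobE}, since $V_0^{1,\Phi}(\Omega)=V_0^{1,\widehat\Phi}(\Omega)$ if $|\Omega|<\infty$.

Conversely, let the gauge be admissible, and take $\delta$ from \eqref{weak} with $\kappa=1$. In case (i), let $u_N$ be as in Lemma \ref{peak}, and set $v(x)=\varepsilon u_N(x/\varepsilon)$. Then $\rho(v)\le C\varepsilon^n\le\delta$ for a small $\varepsilon$ independent of $N$. Hence $F_\delta(c\varepsilon s_N)\le2^N/(c\varepsilon^n)$. If $c\varepsilon s_{N-1}<s\le c\varepsilon s_N$, it follows that
$$F_\delta(s)\le\frac2{c\varepsilon^n}\Phi_n\Big(\frac s{c\varepsilon}\Big).$$
By \eqref{absorb}, this gives \eqref{S0} with a smaller $\delta$.

In case (ii), the function $\widehat\Phi$ satisfies all the assumptions of Lemma \ref{peak}, including those of its last assertion. After a translation, $v$ is supported in $\Omega$ for small $\varepsilon$ and all large $N$. The same estimate, with $\widehat\Phi_n$ in place of $\Phi_n$, then holds for large $s$. The monotonicity of $F_\delta$ and \eqref{absorb} give \eqref{S1}.
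\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1.} We show that a gauge is admissible if and only if it satisfies \eqref{L}, satisfies \eqref{S1} for some $\delta$ when \eqref{inf} holds, and satisfies the following condition when $|\Omega|=\infty$:
\begin{equation}\label{Z}
\text{for every $\kappa>0$ there exists $\delta$ such that }F_\delta(\kappa s)\le A(s)\text{ for }0\le s\le\delta.
\end{equation}

Assume these conditions. Let $u\in W^{1,A}(\Omega)$, and fix $\kappa$ with $\rho(u/\kappa)<\infty$. For small $\delta$, the function $F_\delta(|u|)$ is integrable on $\{|u|>1\}$. This follows from \eqref{S1} and \eqref{sobW} if \eqref{inf} holds, and from \eqref{L} and the boundedness of $u$ otherwise. If $|\Omega|=\infty$, then \eqref{Z} gives integrability on $\{|u|\le\tau\}$ for some $\tau>0$. The remaining set has finite measure and $u$ is bounded on it, so \eqref{L} applies.

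Conversely, let the gauge be admissible. We know that \eqref{L} holds. Condition \eqref{S1} follows as in the preceding proof, because $\int A(|v|)\dx\le\int A(|\nabla v|)\dx$ if $v$ has compact support of diameter at most $1$. To prove \eqref{Z}, take $\delta$ from \eqref{weak}. For small $s>0$, the number $M=\delta/(8\cdot9^nA(s))$ is at least $1$. The function $\eta$ of Lemma \ref{spread} satisfies $\rho(s\eta)\le\delta$. Hence
$$F_\delta(\kappa s)\le\frac1M=\frac{8\cdot9^n}\delta A(s),$$
and \eqref{absorb} gives \eqref{Z}.

\emph{Step 2.} We translate these conditions into (i)--(iii). By \eqref{absorb}, the inequality in (ii) is equivalent to \eqref{L}.

Assume \eqref{inf}, so that \eqref{S1} implies \eqref{L}. If \eqref{S1} holds, the choice $s=\delta H_n(t)$ gives
$$\delta B\big(te_\delta(\delta H_n(t))\big)\le1+2A(t)+t\le CA(t)\quad\text{for }t\ge1.$$
Thus (i) holds with a smaller $\delta$. Conversely, assume (i). Given $s,t\ge0$, apply it at $\tau=\max\{t,H_n^{-1}(s/\delta),1/\delta\}$ to obtain
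$$\delta B(te_\delta(s))\le A(\tau)\le A(t)+A_n(s/\delta)+A(1/\delta).$$
Since $A$ is finite-valued under \eqref{inf}, condition \eqref{S1} follows from \eqref{absorb}.

Finally, \eqref{Z} with $s=t$ gives (iii), after halving $\delta$. Conversely, assume (iii) and \eqref{L}. Choose $\delta$ as in (iii), and so small that $F_\delta(\kappa)\le1$ and $A(\delta)<\infty$. Let $s\le\delta$. If $t\le\delta$, then (iii) at $\max\{s,t\}$ gives $\delta B(te_\delta(\kappa s))\le A(t)+A(s)$. If $t>\delta$, then
$$\delta B(te_\delta(\kappa s))\le A(t)+1\le A(t)/\theta,\qquad\text{where }\theta=\frac{A(\delta)}{1+A(\delta)}.$$
Hence $F_{\theta\delta}(\kappa s)\le A(s)$, which proves \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The condition consists of \eqref{L} and of the requirement that, for every $\kappa$, there be $\delta$ with $F_\delta(\kappa s)\le1/\mu_\delta(s)$ for $s>0$. Its necessity follows from \eqref{weak}.

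For sufficiency, we first show that there is $c=c(\Omega)>0$ such that
\begin{equation}\label{copies}
\mu_\delta(cs)\ge c\min\big\{|\Omega|,\,M|\{|v|\ge s\}|\big\}\quad\text{if }v\in X,\ M\in\N,\ M\rho(v)\le\delta.
\end{equation}
If $\Omega=\rn$, it suffices to consider $M^{1/n}v(M^{-1/n}x)$.

If $\Omega$ is bounded, we may assume that $\BB_r\subset\Omega\subset\BB_R$. Let $S=\{|v|\ge s\}$ and $p=|S|/|\BB_{2R}|$. Choose $y_1,\dots,y_M$ independently and uniformly in $\BB_{2R}$. Each point of $\BB_R$ lies in $\bigcup_i(S+y_i)$ with probability $1-(1-p)^M\ge\frac12\min\{1,Mp\}$. Hence, for some choice of the $y_i$, the function $V=\max_i|v(\cdot-y_i)|$ satisfies
$$|\{V\ge s\}|\ge\tfrac12|\BB_R|\min\{1,Mp\},\qquad\int_\rn\Phi(\nabla V)\dx\le\delta.$$
With $\varepsilon=r/(3R)$, the function $\varepsilon V(x/\varepsilon)$ belongs to $X$ and has modular at most $\delta$. This proves \eqref{copies}.

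Now let $u\in X$, and fix $\lambda$ with $\rho(u/\lambda)<\infty$. For $k\in\Z$ put
$$v_k=\min\{(|u|/\lambda-2^k)_+,2^k\},\qquad m_k=|\{|u|\ge\lambda2^{k+1}\}|=|\{v_k\ge2^k\}|.$$
Then $\sum_k\rho(v_k)=\rho(u/\lambda)$, and $m_k=0$ if $\rho(v_k)=0$. Take $\delta$ corresponding to $\kappa=4\lambda/c$. The inequalities $\rho(v_k)\le\delta$ and $\mu_\delta(c2^k)<c|\Omega|$ hold for large $|k|$ if $\Omega=\rn$, by \eqref{sob}. They hold for large positive $k$ if $\Omega$ is bounded, since then $\{\rho\le\delta\}$ is bounded in $L^1(\Omega)$.

For such $k$ with $m_k>0$, apply \eqref{copies} with $M=\lfloor\delta/\rho(v_k)\rfloor$. It gives
$$F_\delta(\lambda2^{k+2})\,m_k\le\frac{m_k}{\mu_\delta(c2^k)}\le\frac{2\rho(v_k)}{c\delta}.$$
Thus $F_\delta(|u|)$ is integrable on the union of the corresponding layers $\{\lambda2^{k+1}\le|u|<\lambda2^{k+2}\}$. The rest of $\{u\ne0\}$ has finite measure, and $u$ is bounded there. Condition \eqref{L} completes the proof.
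\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Here $G(s)=\sum_i\sup_{t\ge0}(s^{q_i}t^{q_i}-t^{p_i})$. If $\gamma>0$, then $G$ is finite-valued and comparable to $s^{1/\gamma}$ for large $s$. If $\gamma=0$, then $G(s)<\infty$ exactly when $s\le1$. We have $X\subset L^{\overline p^{\,*}}(\Omega)$ by \eqref{sob}, and $X\subset L^{p_i}(\Omega)$ by the Poincar\'e inequality in the direction $x_i$. Hence $X\subset L^P(\Omega)$, and sufficiency follows from Theorem \ref{T4}. So does norm continuity, since $\Phi,\Psi\in\Delta_2$.

For necessity, assume that $0\in\Omega$. Let $\eta$ be smooth, equal to $1$ near $0$, and supported in a cube centered at $0$ and contained in $\Omega$. Let $s\ge1$. Since $P\ge\overline p^{\,*}$, we have $\prod_is^{1-P/p_i}\le s^{-P}$. Since also $P\ge p_i$, there are $\ell_i\in[s^{1-P/p_i},1]$ with $\prod_i\ell_i=s^{-P}$. The function
$$v(x)=\varepsilon s\,\eta(x_1/\ell_1,\dots,x_n/\ell_n),\qquad0<\varepsilon\le1,$$
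satisfies $\rho(v)\le C\varepsilon$, and equals $\varepsilon s$ on a set of measure at least $cs^{-P}$. For suitable $\delta$ and $\varepsilon$ independent of $s$, \eqref{weak} and \eqref{Gprop} give $G(\delta^2E_f(\varepsilon s))\le s^P/c$. Hence $E_f(s)\le C(1+s)^{\gamma P}$.
\end{proof}

\end{document}
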